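\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\EE{\mathbb E}
\newcommand\Prob{\mathbb P}
\newcommand\I{\mathbf 1}
\newcommand\dup{\mathrm{d}}
\newcommand\eup{\mathrm{e}}

\title{Subgeometric convergence under subordination:\\
a proof by Markov's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deng, Schilling and Song showed how sub-exponential, algebraic and
logarithmic rates of convergence to equilibrium change when a Markov
process is subordinated. We derive all three parts of their theorem, in
about one page, from Markov's inequality for $\eup^{-uS_t}$, where $S$ is
the subordinator. The argument makes two of their hypotheses unnecessary:
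the algebraic case needs no growth of the Bernstein function at infinity,
and the logarithmic case holds for every non-zero subordinator. An example
shows that the remaining hypothesis of the algebraic case cannot be
weakened.
\end{abstract}

\section{Introduction and main result}\label{sec1}

Many Markov processes approach equilibrium more slowly than exponentially;
see \cite{FR05,DFG09} for criteria and models. This note concerns the
effect of Bochner's subordination on such rates. The question was studied
by Deng, Schilling and Song \cite{DSS17}, and our aim is a short and
elementary proof of their main theorem.

Throughout, $X=\{X_t:t\geq0\}$ is a Markov process on a locally compact
separable metric space $E$, with transition function $P^t(x,\dup y)$ and
invariant probability measure $\pi$. Fix a measurable $f:E\to[1,\infty)$
and write $\|\mu\|_f:=\sup_{|g|\leq f}|\mu(g)|$ for a finite signed measure
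$\mu$. By truncation, it suffices to take bounded measurable $g$ in this
supremum. We start from an estimate
\begin{equation}\label{rate1}
    \|P^t(x,\cdot)-\pi\|_f\leq C(x)\,r(t),\quad x\in E,\ t\geq0,
\end{equation}
with $C(x)<\infty$ and a non-increasing rate $r:[0,\infty)\to(0,1]$.

Let $S=\{S_t:t\geq0\}$ be a subordinator without killing, independent of
$X$ and not identically zero. Its law is determined by
\begin{equation}\label{laplace}
    \EE\,\eup^{-uS_t}=\eup^{-t\phi(u)},\qquad
    \phi(u)=bu+\int_{(0,\infty)}\bigl(1-\eup^{-uy}\bigr)\,\nu(\dup y),
    \quad u>0,
\end{equation}
where $b\geq0$ and $\int(1\wedge y)\,\nu(\dup y)<\infty$; see \cite{SSV12}.
The Bernstein function $\phi$ is continuous, concave and strictly
increasing, with $\phi(0+)=0$. We write $\phi^{-1}$ for its inverse and put
$\phi^{-1}(v):=\infty$ if $v\geq\sup\phi$. The time-changed process
$X_{S_t}$ has the transition function
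\begin{equation}\label{kernel}
    P^t_\phi(x,\cdot)=\int_{[0,\infty)}P^s(x,\cdot)\,\Prob(S_t\in\dup s),
\end{equation}
and the problem is to find a rate $r_\phi$ for which
\begin{equation}\label{rate2}
    \|P^t_\phi(x,\cdot)-\pi\|_f\leq C'(x)\,r_\phi(t),\quad x\in E,\ t>0,
\end{equation}
with some $C'(x)<\infty$.

\begin{thm}\label{main}
Suppose that \eqref{rate1} holds with rate $r$.
\begin{enumerate}
\item[\upshape a)]
    Let $r(t)=\eup^{-\theta t^\delta}$ with $\theta>0$ and
    $\delta\in(0,1]$. If $\nu(\dup y)\geq cy^{-1-\alpha}\,\dup y$ for some
    $c>0$ and $\alpha\in(0,1)$, then \eqref{rate2} holds with
    $$
        r_\phi(t)=\exp[-Ct^\rho],\qquad
        \rho:=\frac{\delta}{\alpha(1-\delta)+\delta},
    $$
    for a constant $C=C(\theta,\delta,c,\alpha)>0$.

\item[\upshape b)]
    Let $r(t)=(1+t)^{-\beta}$ with $\beta>0$. If
    \begin{equation}\label{scaling}
        \liminf_{u\downarrow0}\frac{\phi(\lambda u)}{\phi(u)}>1
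        \quad\text{for some }\lambda>1,
    \end{equation}
    then \eqref{rate2} holds with
    $r_\phi(t)=1\wedge[\phi^{-1}(1/t)]^\beta$.

\item[\upshape c)]
    Let $r(t)=[1+\log(1+t)]^{-\gamma}$ with $\gamma>0$. Then
    \eqref{rate2} holds with $r_\phi(t)=1\wedge\log^{-\gamma}(1+t)$.
\end{enumerate}
In each case one can take $C'(x)=KC(x)$ with $K$ independent of $x$.
\end{thm}

\begin{rem}
Theorem~\ref{main} contains \cite[Theorem 1.1]{DSS17}. That theorem has the
same conclusions, but assumes in addition that
$\liminf_{u\to\infty}\phi(u)/\log u>0$ in b), and that
$\nu(\dup y)\geq cy^{-1-\alpha}\,\dup y$ in c).
\end{rem}

As in \cite{DSS17}, the task is to bound $\EE\,r(S_t)$. There, each rate
has its own method. Part a) uses Dynkin's formula, a convexity lemma for an
auxiliary function and a comparison theorem for differential inequalities.
Part b) uses an integral formula for $\EE S_t^{-\beta}$ and two lemmas on
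the growth of $\phi$ and $\phi^{-1}$. Part c) uses the L\'evy--It\^o
decomposition and an estimate of the stable density. Deng \cite{Den17}
later treated discrete time, deducing the analogues of a) and b) from the
moment bounds of \cite{DSS17}. We are not aware of a different proof of the
theorem in the literature.

Our proof uses only that $r$ is bounded and monotone, so that
$\EE\,r(S_t)$ is controlled by the probability that $S_t$ is small. One
application of the exponential Markov inequality then gives a) or c), and
applications along a geometric sequence give b).

The inequality itself is classical \cite{Che52}. Precise lower tail
estimates for subordinators were obtained by Jain and Pruitt \cite{JP87},
and the form used here appears, for instance, in
\cite[Section 2]{KN18} and in \cite[proof of Proposition 2.4]{Mim15}. The
closest uses known to us are \cite{CKSV21}, where lower tail bounds control
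truncated moments of $S_t$, and \cite[Theorem 2.1\,(a)]{BJK26}, where the
inequality is integrated to bound moments of inverse subordinators. A
decomposition into geometric blocks already occurs in the small-time
estimate \cite[Theorem 2.1\,b-iii)]{DSS17}. What we add is the observation
that these standard tools are enough for the whole theorem.

Section~\ref{sec2} contains the bounds for $\EE\,r(S_t)$, and
Section~\ref{sec3} deduces Theorem~\ref{main}. Section~\ref{sec4}, which is
not needed for the proof, discusses the hypotheses by means of examples.

\section{Moment estimates for subordinators}\label{sec2}

\begin{thm}\label{moments}
Let $r$, $r_\phi$ and $S$ be as in any of the three parts of
Theorem~\ref{main}. Then there is a constant $K<\infty$ such that
$$
    \EE\,r(S_t)\leq K\,r_\phi(t)\quad\text{for all }t>0.
$$
\end{thm}

All three cases rest on the following lemma.

\begin{lem}\label{markov}
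For all $t,s,u>0$ and every non-increasing $r:[0,\infty)\to(0,1]$,
\begin{align}
    \Prob(S_t\leq s)&\leq\eup^{us-t\phi(u)},\label{tail}\\
    \EE\,r(S_t)&\leq r(s)+\eup^{us-t\phi(u)}.\label{split}
\end{align}
\end{lem}

\begin{proof}
Take expectations in $\I_{\{S_t\leq s\}}\leq\eup^{u(s-S_t)}$ and in
$r(S_t)\leq r(s)+\I_{\{S_t\leq s\}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{moments}]
a) By \eqref{laplace} and the substitution $z=uy$,
$$
    \phi(u)\geq c\int_0^\infty\frac{1-\eup^{-uy}}{y^{1+\alpha}}\,\dup y
    =2\varepsilon u^\alpha,
    \qquad
    \varepsilon:=\frac c2\int_0^\infty
    \frac{1-\eup^{-z}}{z^{1+\alpha}}\,\dup z\in(0,\infty).
$$
Choose $s=\varepsilon t^{\rho/\delta}$ and $u=t^{\rho-\rho/\delta}$. Then
$us=\varepsilon t^\rho$, and $tu^\alpha=t^\rho$ by the definition of
$\rho$. Hence \eqref{split} gives
$$
    \EE\,\eup^{-\theta S_t^\delta}
    \leq\eup^{-\theta\varepsilon^\delta t^\rho}+\eup^{-\varepsilon t^\rho}
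    \leq2\,\eup^{-Ct^\rho},
    \qquad C:=\min\{\theta\varepsilon^\delta,\varepsilon\}.
$$

\medskip\noindent b)
The function $\phi(\lambda u)/\phi(u)$ is continuous and larger than $1$ on
$(0,1]$. By \eqref{scaling} it therefore has a lower bound $q>1$ there:
\begin{equation}\label{q}
    \phi(\lambda u)\geq q\,\phi(u),\quad 0<u\leq1.
\end{equation}
Put $a:=\phi^{-1}(1/t)$ and $Y:=(1+S_t)^{-1}\leq1$. If $a\geq1$, then
$\EE\,Y^\beta\leq1=r_\phi(t)$, so let $a<1$. We claim that
\begin{equation}\label{blocks}
    \Prob(Y>\lambda^ka)\leq\eup^{1-q^k},\quad k=0,1,2,\dots
\end{equation}
Write $u=\lambda^ka$. If $u\geq1$, the left side is zero. If $u<1$, then
$k$ applications of \eqref{q} give $t\phi(u)\geq q^k\,t\phi(a)=q^k$. Since
$Y>u$ implies $S_t\leq1/u$, the claim follows from \eqref{tail} with
$s=1/u$.

Either $Y\leq a$, or $\lambda^ka<Y\leq\lambda^{k+1}a$ for some $k\geq0$. So
\eqref{blocks} yields
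$$
    \EE\,(1+S_t)^{-\beta}=\EE\,Y^\beta
    \leq a^\beta\Bigl(1+\sum_{k=0}^\infty
    \lambda^{(k+1)\beta}\,\eup^{1-q^k}\Bigr).
$$
The series does not depend on $t$, and it converges because $q>1$.

\medskip\noindent c)
Choose $u=1$ and $s=\eta t$, where $\eta:=\phi(1)/2>0$. By \eqref{split},
$$
    \EE\,r(S_t)\leq[1+\log(1+\eta t)]^{-\gamma}+\eup^{-\eta t}.
$$
The right side divided by $r_\phi(t)$ is continuous on $(0,\infty)$, and it
tends to $2$ as $t\downarrow0$ and to $1$ as $t\to\infty$. Hence it is
bounded.
\end{proof}

\begin{rem}
In \cite[Theorem 2.1]{DSS17} the bounded rates of b) and c) are replaced by
$t^{-\beta}$ and $\log^{-\gamma}(1+t)$, which are singular at $0$. This
makes it necessary to control $S_t$ near $0$, and hence $\phi$ near
infinity. Those singular moments are of independent interest, but
Theorem~\ref{main} does not require them and we do not reprove their
estimates.
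\end{rem}

\section{Proof of Theorem~\ref{main}}\label{sec3}

It remains to average \eqref{rate1} over the law of $S_t$, as is done in
\cite[Section 3]{DSS17}. Let $g$ be bounded and measurable with
$|g|\leq f$, and write $P^sg(x)=\int g(y)\,P^s(x,\dup y)$. By
\eqref{kernel} and \eqref{rate1},
$$
    |P^t_\phi g(x)-\pi(g)|
    \leq\int_{[0,\infty)}|P^sg(x)-\pi(g)|\,\Prob(S_t\in\dup s)
    \leq C(x)\,\EE\,r(S_t).
$$
Taking the supremum over $g$ and using Theorem~\ref{moments}, we obtain
\eqref{rate2} with $C'(x)=KC(x)$.\qed

\section{Examples}\label{sec4}

\subsection{Subordinators not covered before}

The Bernstein functions $1-\eup^{-u}$ (the Poisson process) and
$\log(1+\log(1+u))$ are $o(\log u)$ at infinity, so
\cite[Theorem 1.1\,b)]{DSS17} does not apply to them. Both are asymptotic
to $u$ at $0$. They therefore satisfy \eqref{scaling}, and
Theorem~\ref{main}\,b) shows that they preserve the rate $(1+t)^{-\beta}$.
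Part c) now includes, among others, the gamma subordinator and all compound
Poisson subordinators.

\subsection{A process for which the algebraic rate is attained}

Let $r(t)=(1+t)^{-\beta}$ and $E=[0,\infty)\cup\{\partial\}$, where
$\partial$ is isolated and absorbing. For $x\geq0$ set
$$
    P^t(x,\cdot)=\frac{r(x+t)}{r(x)}\,\delta_{x+t}
    +\Bigl(1-\frac{r(x+t)}{r(x)}\Bigr)\delta_\partial .
$$
This describes motion to the right at unit speed, up to a random time of
absorption. Take $\pi=\delta_\partial$ and $f\equiv1$. Then \eqref{rate1}
holds with $C(x)=2/r(x)$ for $x\geq0$, and trivially at $\partial$.
Moreover,
\begin{equation}\label{exact}
    \|P^t_\phi(0,\cdot)-\pi\|_f=2\,\EE\,(1+S_t)^{-\beta}.
\end{equation}

\begin{prop}
Let $r_\phi(t)=1\wedge[\phi^{-1}(1/t)]^\beta$ and $m:=1\vee\beta$. For the
above process and any non-zero subordinator,
$$
    \|P^t_\phi(0,\cdot)-\pi\|_f\geq2\,\eup^{-m}\,r_\phi(t),\quad t>0,
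$$
and \eqref{rate2} holds with rate $r_\phi$ if and only if $\phi$ satisfies
\eqref{scaling}.
\end{prop}

\begin{proof}
For $0<u\leq1$ we have $1+S_t\leq u^{-1}(1+uS_t)\leq u^{-1}\eup^{uS_t}$.
Since $\phi$ is increasing and concave, $\phi(\beta u)\leq m\phi(u)$, and
so
\begin{equation}\label{lower}
    \EE\,(1+S_t)^{-\beta}\geq u^\beta\eup^{-t\phi(\beta u)}
    \geq u^\beta\eup^{-mt\phi(u)},\quad 0<u\leq1.
\end{equation}
With $u=1\wedge\phi^{-1}(1/t)$ we have $t\phi(u)\leq1$, and the lower bound
follows from \eqref{exact}.

Condition \eqref{scaling} is sufficient by Theorem~\ref{main}\,b).
Conversely, \eqref{rate2} and \eqref{exact} give
$\EE\,(1+S_t)^{-\beta}\leq K[\phi^{-1}(1/t)]^\beta$ for all $t>0$ and some
$K\geq1$. Combining this with \eqref{lower} at $t=2/\phi(u)$, we get
$u\leq\lambda\,\phi^{-1}(\phi(u)/2)$, where
$\lambda:=(K\eup^{2m})^{1/\beta}>1$. Thus $\phi(u)\geq2\phi(u/\lambda)$ for
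$0<u\leq1$, which implies \eqref{scaling}.
\end{proof}

\end{document}
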